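\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\iso}{\cong}
\newcommand{\RC}{\operatorname{RC}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\case}[1]{\smallskip\noindent\emph{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the rigged configuration model for $B(\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Salisbury and Scrimshaw that rigged configurations realize the crystals $B(\infty)$ and $B(\lambda)$. The proof treats all symmetrizable Kac--Moody types at once and rests on a single commutation relation.
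\end{abstract}

\maketitle

\section{Introduction}

Kashiwara's crystal bases \cite{K91} turn representations of a symmetrizable Kac--Moody algebra into colored directed graphs. The basic examples are the highest weight crystals $B(\lambda)$ and the crystal $B(\infty)$, which contains them all. These graphs are defined algebraically, so one looks for combinatorial models, and each model calls for a proof that it produces the right graph.

Rigged configurations, which originate in the Bethe ansatz \cite{KKR86}, provide one such model. Schilling \cite{S06} defined Kashiwara operators on them in simply-laced type, and the other finite types were treated in \cite{SchS15}. Salisbury and Scrimshaw \cite{SS15} then introduced the set $\RC(\infty)$. They proved that $\RC(\infty) \iso B(\infty)$ and $\RC(\lambda) \iso B(\lambda)$ whenever the algebra satisfies a conjecture on diagram foldings, which covers the simply-laced, finite, and affine types. In \cite{SS17} they constructed the foldings needed for every symmetrizable type.

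Two routes to this theorem are known. The one in \cite{SS15,SS17} starts from Schilling's verification of the Stembridge axioms \cite{Stembridge03} and continues through direct limits and virtual crystals. The other comes from \cite{SS18} and is extended to Borcherds algebras in \cite{SS21}. It defines operators $f_a^*$ by exchanging labels with colabels, and checks the six conditions in a characterization of $B(\infty)$ as a bicrystal \cite{TW16}. The relation between $f_a$ and $f_a^*$ depends on whether a statistic $\kappa_a$, called the jump, is $0$, is $1$, or is at least $2$. The conditions on the jump take several pages to verify.

The aim of this note is to replace all of this by one identity. We add $i$ to each vacancy number $p_i^{(a)}$ before exchanging labels with colabels. In effect this makes the jump infinite, and the resulting operator $t_a$ satisfies
\[
t_a f_b = f_b t_a
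\]
for all $a$ and $b$, on every rigged configuration, with no exceptions. A high power of $t_a$ sends the empty configuration to a single long string, and a long string behaves exactly like an elementary crystal in a tensor product. This gives the Kashiwara embedding for rigged configurations, and the theorem follows by a short induction. We use no Stembridge axioms, foldings, $*$-involution, or recognition theorem. Apart from the definitions and elementary properties of $B(\infty)$ and $B(\lambda)$, we quote only two standard theorems of Kashiwara.

The closest earlier work is \cite{SS18}. The exchange of labels and colabels as a source of operators is taken from there, and Proposition~\ref{prop:commute} is the counterpart of the conditional commutation relations proved there. The operator $t_a$ also resembles the box-adding step of the Kerov--Kirillov--Reshetikhin bijection, whose compatibility with the Kashiwara operators is studied in \cite{DS06,Sakamoto14}. Convexity of vacancy numbers is a standard tool (see \cite{S06,SS15}), and our final induction adapts the argument of Kashiwara and Saito \cite[Prop.~3.2.3]{KS97}. What is new is the shift of the vacancy numbers and its use to split off a long string.

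Section~\ref{sec:background} fixes notation for crystals and rigged configurations. The commutation relation is proved in Section~\ref{sec:commute}. We deduce $\RC(\infty) \iso B(\infty)$ in Section~\ref{sec:infinity} and $\RC(\lambda) \iso B(\lambda)$ in Section~\ref{sec:projection}.

\medskip
{\bf Notational remark.} In Section~\ref{sec:commute} only, the word ``colabel'' refers to the shifted vacancy numbers.

\section{Background}\label{sec:background}

\subsection{Crystals}

Throughout, $\g$ is a symmetrizable Kac--Moody algebra with finite index set $I$, generalized Cartan matrix $(A_{ab})_{a,b \in I}$, linearly independent simple roots $\alpha_a$, and simple coroots $h_a$, so that $\inner{h_a}{\alpha_b} = A_{ab}$. For a word $w = a_1 \cdots a_n$ in $I$, put $f_w = f_{a_n} \cdots f_{a_1}$.

The crystal $B(\infty)$ consists of the elements $f_w u_\infty$, none of which is $0$, where $u_\infty$ has weight $0$. For a dominant integral weight $\lambda$, the crystal $B(\lambda)$ consists of the nonzero elements $f_w u_\lambda$, where $u_\lambda$ has weight $\lambda$. In both crystals we have $\varepsilon_a(u) = \max\{k : e_a^k u \neq 0\}$ and
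\begin{equation}\label{eq:phi}
\varphi_a(u) = \varepsilon_a(u) + \inner{h_a}{\wt(u)}.
\end{equation}
In $B(\lambda)$ we have $f_a u \neq 0$ if and only if $\varphi_a(u) > 0$. See \cite{K91}.

Now let $B$ be any set with maps $f_b \colon B \to B$, integer-valued functions $\varepsilon_b$, and a weight function, and define $\varphi_b$ by \eqref{eq:phi}. For a fixed $a \in I$, let $B^{[a]}$ be the set $B \times \ZZ_{\ge 0}$ with
\begin{equation}\label{eq:tensor}
\begin{aligned}
f_b(u,m) &= \begin{cases} (u,m+1) & \text{if $b = a$ and $\varphi_a(u) \le m$,} \\ (f_b u, m) & \text{otherwise,} \end{cases} \\
\varepsilon_b(u,m) &= \begin{cases} \max\bigl(\varepsilon_a(u),\, m - \inner{h_a}{\wt(u)}\bigr) & \text{if $b = a$,} \\ \varepsilon_b(u) & \text{otherwise.} \end{cases}
\end{aligned}
\end{equation}
This is the tensor product rule for $B$ and the $a$th elementary crystal. The pair $(u,m)$ is $u \otimes b_a(-m)$ in the notation of \cite{K93}.

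\begin{thm}[Kashiwara embedding {\cite[Thm.~2.2.1]{K93}}]\label{thm:embedding}
For each $a \in I$, there is an injection $B(\infty) \to B(\infty)^{[a]}$ which sends $u_\infty$ to $(u_\infty,0)$, commutes with every $f_b$, and preserves every $\varepsilon_b$.
\end{thm}

\begin{thm}[{\cite[Thm.~5]{K91}}]\label{thm:iota}
There is an injection $\iota \colon B(\lambda) \to B(\infty)$ such that $\iota(u_\lambda) = u_\infty$ and $\wt(\iota(u)) = \wt(u) - \lambda$. It satisfies $\iota(e_a u) = e_a \iota(u)$, where $\iota(0) = 0$, and $\iota(f_a u) = f_a \iota(u)$ whenever $f_a u \neq 0$.
\end{thm}

\subsection{Rigged configurations}

A \emph{rigged configuration} $v$ consists of a finite multiset of \emph{$a$-strings} $(i,x)$ for each color $a \in I$. The \emph{length} $i$ is a positive integer and the \emph{label} $x$ is an integer. The lengths of the $a$-strings form a partition $\nu^{(a)}$ with $m_i^{(a)}$ parts equal to $i$. As in \cite{SS18}, we adjoin infinitely many strings $(0,0)$ of each color. The configuration with no boxes is denoted $v_\emptyset$.

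Fix positive integers $(\gamma_a)_{a \in I}$ such that $\gamma_b$ divides $\gamma_a A_{ab}$ for all $a,b \in I$. Given a finitely supported array $L = (L_j^{(a)})$ of nonnegative integers, the \emph{vacancy numbers} of $v$ are
\[
p_i^{(a)} = \sum_{j \ge 1} \min(i,j) L_j^{(a)} - \sum_{b \in I} \sum_{j \ge 1} \frac{A_{ab}}{\gamma_b} \min(\gamma_a i, \gamma_b j)\, m_j^{(b)} \qquad (i \ge 0).
\]
They are eventually constant in $i$. An $a$-string $(i,x)$ has vacancy number $p_i^{(a)}$ and \emph{colabel} $p_i^{(a)} - x$. Adding a box in column $i$ of $\nu^{(a)}$ changes $p_n^{(b)}$ by
\begin{equation}\label{eq:change}
-A_{ba}\bigl(\min(i,\tau) - \min(i-1,\tau)\bigr), \qquad \text{where } \tau = \gamma_b n/\gamma_a.
\end{equation}
This amount depends only on $a$, $i$, $b$, and $n$. For $b = a$ it is $-2$ if $n \ge i$, and $0$ otherwise.

\begin{remark}
The divisibility condition says just that vacancy numbers are always integers. It holds when every $\gamma_a$ is $1$, which is the choice made in \cite{SS17,SS18}. It also holds for the scaling factors of the foldings in \cite{SS15}, because there $\gamma_a A_{ab}/\gamma_b$ is a sum of entries of the unfolded Cartan matrix.
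\end{remark}

\begin{dfn}[\cite{S06,SS15}]\label{def:ops}
Let $x \le 0$ be the smallest label of an $a$-string of $v$.
\begin{enumerate}
\item The operator $f_a$ \emph{selects} a longest $a$-string $(\ell,x)$ with this label and replaces it by $(\ell+1,x-1)$.
\item If $x = 0$, then $e_a v = 0$. Otherwise $e_a$ replaces a shortest $a$-string $(\ell,x)$ with this label by $(\ell-1,x+1)$, which is discarded if $\ell = 1$.
\end{enumerate}
In both cases all other strings keep their colabels. Let $\RC(\infty)$ be the set generated from $v_\emptyset$ by the operators $e_a$ and $f_a$.
\end{dfn}

By \eqref{eq:change}, these operators do not depend on $L$. We put
\[
\varepsilon_a(v) = -x, \qquad \wt(v) = -\sum_{a \in I} |\nu^{(a)}| \alpha_a,
\]
and define $\varphi_a$ by \eqref{eq:phi}. In \cite{SS15}, $\varepsilon_a(v)$ is defined as $\max\{k : e_a^k v \neq 0\}$ instead. Theorem~\ref{thm:main} will show that the two definitions agree on $\RC(\infty)$.

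Suppose $f_a$ selects $(\ell,x)$. In $f_a v$, the $a$-strings of length at most $\ell$ have labels at least $x$, and the longer ones have labels at least $x-1$. So $e_a$ acts on the new string $(\ell+1,x-1)$, and
\begin{equation}\label{eq:ef}
e_a f_a v = v
\end{equation}
for every rigged configuration $v$. In particular, $f_a$ is injective.

\begin{lemma}[Convexity]\label{lemma:convexity}
Fix $v$ and $a$, and write $m_i = m_i^{(a)}$. Let $d_i = p_i^{(a)} + \beta i + \beta'$ for some integers $\beta$ and $\beta'$.
\begin{enumerate}
\item\label{cv:1} For $i \ge 1$, we have $d_{i-1} + d_{i+1} \le 2d_i + 2m_i$. If equality holds, then for each string of color $b \ne a$, the amount \eqref{eq:change} is the same for columns $i$ and $i+1$ of $\nu^{(a)}$.
\item\label{cv:2} Let $j \ge 0$ and $c \in \ZZ$. Suppose that $d_i \ge c$ for all large $i$, and also for every $i > j$ with $m_i > 0$. Then $d_{j+1} \ge \min(c, d_j+1)$.
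\end{enumerate}
\end{lemma}

\begin{proof}
A $b$-string of length $n$ contributes $-(\gamma_a A_{ab}/\gamma_b) \min(i,\tau)$ to $d_i$, with $\tau$ as in \eqref{eq:change}. If $b = a$, the second difference of this contribution at $i$ is $2$ when $n = i$, and $0$ otherwise. If $b \neq a$, the contribution is concave in $i$, as is the term involving $L$. This proves the inequality in~(\ref{cv:1}). If equality holds, then for each string of color $b \neq a$, either $A_{ab} = A_{ba} = 0$ or $\min(\,\cdot\,,\tau)$ has second difference $0$ at $i$. This gives the rest of~(\ref{cv:1}).

If (\ref{cv:2}) fails, then $d_{j+1} < c$ and $d_{j+1} \le d_j$. Hence $m_{j+1} = 0$, and (\ref{cv:1}) gives $d_{j+2} \le d_{j+1} < c$. Repeating this, we get $d_i < c$ for all $i > j$, a contradiction.
\end{proof}

\section{An operator commuting with every $f_b$}\label{sec:commute}

In this section we take $L = 0$, and the \emph{colabel} of an $a$-string $(i,x)$ means
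\[
y = p_i^{(a)} + i - x.
\]
The description of $f_a$ in Definition~\ref{def:ops} is unaffected, since the strings it does not select keep their lengths.

\begin{dfn}
Let $\theta$ be the involution that replaces every label by the corresponding colabel, and set $t_a = \theta f_a \theta$.
\end{dfn}

Thus $t_a$ selects a longest $a$-string among those of smallest colabel, adds a box to it, and lowers its colabel by $1$. All other strings keep their labels. Like $f_a$, the map $t_a$ is injective.

\begin{ex}
In type $A_2$ with $\gamma_1 = \gamma_2 = 1$, write a configuration as its $1$-strings followed by its $2$-strings. For $v = f_2^2 f_1 v_\emptyset = [\,(1,0) \mid (2,-2)\,]$, we find
\begin{gather*}
f_1 v = [\,(2,-1) \mid (2,-1)\,], \qquad t_1 v = [\,(2,1) \mid (2,-2)\,], \\
t_1 f_1 v = f_1 t_1 v = [\,(2,-1),(1,-1) \mid (2,-1)\,].
\end{gather*}
This is an instance of Case~3 below.
\end{ex}

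\begin{prop}\label{prop:commute}
For all $a,b \in I$ and every rigged configuration $v$, we have
\[
f_b t_a v = t_a f_b v \qquad \text{and} \qquad \varepsilon_b(t_a v) = \varepsilon_b(v).
\]
\end{prop}

\begin{proof}
We show in addition that $f_b$ preserves the smallest colabel of an $a$-string. The three assertions together are symmetric under $\theta$.

Call $f_b$ and $t_a$ \emph{independent} at $v$ if there are two different strings $r$ and $s$ such that $f_b$ may select $r$ in both $v$ and $t_a v$, and $t_a$ may select $s$ in both $v$ and $f_b v$. In this situation the smallest label and colabel in question are clearly preserved. Moreover, $f_b t_a v$ and $t_a f_b v$ have the same partitions, so it suffices to compare either the label or the colabel of each string. In both orders, the label of $r$ drops by $1$, the colabel of $s$ drops by $1$, and every other label changes by the amount \eqref{eq:change} for the box added to $r$. So independence implies all three assertions. If $a \neq b$, then independence is automatic, because $t_a$ fixes the labels of $b$-strings and $f_b$ fixes the colabels of $a$-strings.

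Now let $a = b$, and write $f = f_a$ and $t = t_a$. Strings have color $a$ unless we say otherwise. Let $X$ and $Y$ be the smallest label and the smallest colabel in $v$. For the rest of the proof, we measure labels from $X$ and colabels from $Y$. A string of $v$ is then a triple $(i;x,y)$ with $x,y \ge 0$ and
\[
x + y = d_i := p_i^{(a)} + i - X - Y.
\]
Suppose $f$ selects the string $r$ of length $\ell$, and $t$ selects the string $s$ of length $k$. By symmetry we may assume $\ell \le k$. Strings longer than $\ell$ have $x \ge 1$, and strings longer than $k$ have $x,y \ge 1$. Because of the shift, $d_i \to \infty$, so Lemma~\ref{lemma:convexity}(\ref{cv:2}) gives
\begin{equation}\label{eq:bounds}
d_{\ell+1} \ge 1, \qquad d_{k+1} \ge \min(2, d_k+1).
\end{equation}
The colabel of $r$ in $fv$ is $d_{\ell+1} - 1$, and the label of $s$ in $tv$ is $d_{k+1} - 1$.

\case{Case 1: $d_{k+1} \ge 2$, and $r$ and $s$ can be chosen to be different strings.}
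In $tv$ the label of $s$ is positive, so $f$ may still select $r$. In $fv$ the colabel of $r$ is nonnegative, and it is positive if $r$ has become longer than $s$, since then $\ell = k$. So $t$ may still select $s$, and the operators are independent.

\smallskip
If $d_k \ge 1$, then $r \neq s$ and we are in Case~1 by \eqref{eq:bounds}. So assume $d_k = 0$. Then every string of length $k$ has $x = y = 0$, and hence $k = \ell$. Two cases remain.

\case{Case 2: $d_{\ell+1} = 1$.}
No string has length $\ell+1$, and the two parts of Lemma~\ref{lemma:convexity} give $d_{\ell+2} \le 2$ and $d_{\ell+2} \ge 2$. In $fv$ we have $r = (\ell+1;-1,0)$. So $t$ selects $r$ and turns it into $(\ell+2;-1,-1)$. The two new boxes lie in columns $\ell+1$ and $\ell+2$.

\case{Case 3: $d_{\ell+1} \ge 2$, and $r$ is the only string of length $\ell$.}
Here $\ell \ge 1$. Let $j \ge 0$ be the largest length of a string shorter than $r$. By Lemma~\ref{lemma:convexity}(\ref{cv:1}), the sequence $d_j, \dotsc, d_\ell$ is concave and $d_{\ell-1} \le 2 - d_{\ell+1} \le 0 = d_\ell$. So the sequence is weakly increasing. Since $d_j \ge 0$, we obtain
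\[
d_j = \cdots = d_\ell = 0, \qquad d_{\ell+1} = 2.
\]
In $fv$ we have $r = (\ell+1;-1,1)$. So $t$ selects a string $(j;0,0)$ and turns it into $(j+1;-1,-1)$, while $r$ becomes $(\ell+1;-1,-1)$. The two new boxes lie in columns $\ell+1$ and $j+1$.

\smallskip
In Cases~2 and~3, consider a string of any color that received no box. The first box changes its label and the second changes its colabel, and we claim that the two changes are equal. For color $a$, this holds because the length of the string is not $\ell+1$ in Case~2 and does not lie in $(j,\ell]$ in Case~3. For the other colors, it holds because Lemma~\ref{lemma:convexity}(\ref{cv:1}) is an equality at $i = \ell+1$ in Case~2 and at every $i \in (j,\ell]$ in Case~3.

So in these two cases, both the hypotheses and the description of $tfv$ treat labels and colabels alike. Hence $tf\theta v = \theta tfv$, that is, $ftv = \theta tf \theta v = tfv$. Finally, $t$ selected a string of colabel $0$ in $fv$. Thus $f$ preserves the smallest colabel, and by symmetry $t$ preserves the smallest label.
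\end{proof}

\section{The rigged configuration model for $B(\infty)$}\label{sec:infinity}

Let $R$ be the set of all configurations $f_w v_\emptyset$. We first prove the analogue of Theorem~\ref{thm:embedding} for $R$.

\begin{lemma}\label{lemma:embedding}
For each $a \in I$, there is an injection $R \to R^{[a]}$ which sends $v_\emptyset$ to $(v_\emptyset,0)$, commutes with every $f_b$, and preserves every $\varepsilon_b$.
\end{lemma}

\begin{proof}
Fix $n \ge 0$, and choose $N$ with $\gamma_a N > \gamma_b n$ for all $b \in I$. If $v \in R$ has at most $n$ boxes and $m \ge 0$, let $J(v,m)$ be $v$ together with the \emph{long} $a$-string
\[
\bigl(N+m,\ \inner{h_a}{\wt(v)} - m\bigr).
\]
The map $J$ is injective, and it preserves every $\varepsilon_b$ by \eqref{eq:tensor}.

Suppose $v$ has fewer than $n$ boxes. The operator $f_b$ selects the long string exactly when $b = a$ and $\inner{h_a}{\wt(v)} - m \le -\varepsilon_a(v)$, that is, when $b = a$ and $\varphi_a(v) \le m$. In that case no other label changes, by \eqref{eq:change}. Otherwise $f_b$ acts on the remaining strings as it does in $v$, and changes the label of the long string by $-A_{ab}$. Comparing with \eqref{eq:tensor}, we get $f_b J(v,m) = J\bigl(f_b(v,m)\bigr)$.

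The configuration $f_a^N v_\emptyset$ is the single $a$-string $(N,-N)$, and $\theta$ replaces its label by $-2N + N + N = 0$. Therefore $t_a^N v_\emptyset = \theta f_a^N v_\emptyset = J(v_\emptyset,0)$. By Proposition~\ref{prop:commute},
\begin{equation}\label{eq:long}
t_a^N f_w v_\emptyset = f_w J(v_\emptyset,0) = J\bigl(f_w(v_\emptyset,0)\bigr)
\end{equation}
for every word $w$ of length at most $n$. Both $t_a^N$ and $J$ are injective and preserve every $\varepsilon_b$, and $n$ is arbitrary. So $f_w v_\emptyset \mapsto f_w(v_\emptyset,0)$ is well defined and has the required properties.
\end{proof}

\begin{lemma}\label{lemma:words}
For all words $w,w'$ and all $b \in I$,
\begin{enumerate}
\item\label{w:1} $\varepsilon_b(f_w u_\infty) = \varepsilon_b(f_w v_\emptyset)$;
\item\label{w:2} $f_w u_\infty = f_{w'} u_\infty$ if and only if $f_w v_\emptyset = f_{w'} v_\emptyset$.
\end{enumerate}
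\end{lemma}

\begin{proof}
Words of different lengths give different weights, so we may assume that $w$ and $w'$ have the same length $n$. We use induction on $n$, the case $n = 0$ being clear. Let $a$ be the first letter of $w$, and let $(B,u)$ be either $(B(\infty),u_\infty)$ or $(R,v_\emptyset)$. Applying the operators one at a time in $B^{[a]}$, we get
\[
f_w(u,0) = (f_z u, m), \qquad f_{w'}(u,0) = (f_{z'} u, m'),
\]
where $z$ and $z'$ are subwords of lengths $n-m$ and $n-m'$. At each step, \eqref{eq:tensor} consults only the value of $\varphi_a$ on an element reached from $u$ by fewer than $n$ operators. By induction, $z$, $z'$, $m$, and $m'$ are therefore the same for both choices of $(B,u)$. Also $m \ge 1$, because $\varphi_a(u) = 0$.

By Theorem~\ref{thm:embedding} and Lemma~\ref{lemma:embedding}, we have $\varepsilon_b(f_w u) = \varepsilon_b(f_z u, m)$, and $f_w u = f_{w'} u$ if and only if $m = m'$ and $f_z u = f_{z'} u$. Since $z$ has length less than $n$, and so does $z'$ when $m = m'$, both claims follow by induction.
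\end{proof}

\begin{thm}\label{thm:main}
For every symmetrizable Kac--Moody algebra $\g$, there is a crystal isomorphism $\psi \colon B(\infty) \to \RC(\infty)$ with $\psi(u_\infty) = v_\emptyset$.
\end{thm}

\begin{proof}
By Lemma~\ref{lemma:words}, the rule $\psi(f_w u_\infty) = f_w v_\emptyset$ defines a bijection $B(\infty) \to R$ that commutes with every $f_a$ and preserves $\wt$, $\varepsilon_a$, and $\varphi_a$. If $\varepsilon_a(u) = 0$, then $e_a u$ and $e_a \psi(u)$ are both $0$. Otherwise $u = f_a e_a u$, and \eqref{eq:ef} gives
\[
e_a \psi(u) = e_a f_a \psi(e_a u) = \psi(e_a u).
\]
So $\psi$ commutes with every $e_a$. In particular, $R \sqcup \{0\}$ is closed under the $e_a$, and hence $R = \RC(\infty)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Thms.~3.9, 4.3, 5.10, and 5.20]{SS15}. The proof shows without virtualization that the $f_a$ alone generate $\RC(\infty)$, as requested in \cite[Open Problem~5.21]{SS15}. By \eqref{eq:long}, the Kashiwara embedding is computed by applying $t_a$ many times and then detaching the longest $a$-string.
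\end{remark}

\section{Passing from $\RC(\infty)$ to $\RC(\lambda)$}\label{sec:projection}

Let $\lambda$ be a dominant integral weight, and take any $L$ with $\sum_j j L_j^{(a)} = \inner{h_a}{\lambda}$ for all $a \in I$. Colabels now have their original meaning, and $v$ is \emph{valid} if all of its colabels are nonnegative. Set $f_a^\lambda v = f_a v$ if $f_a v$ is valid, and $f_a^\lambda v = 0$ otherwise. Then $\RC(\lambda)$ is the set generated from $v_\emptyset$ by the operators $e_a$ and $f_a^\lambda$, with weight function $\lambda + \wt$. The following is a form of \cite[Lemma~3.6]{S06}.

\begin{lemma}\label{lemma:valid}
If $v$ is valid, then $f_a v$ is valid if and only if $\varepsilon_a(v) + \inner{h_a}{\lambda + \wt(v)} > 0$.
\end{lemma}

\begin{proof}
Put $d_i = p_i^{(a)} + \varepsilon_a(v)$. For large $i$, this equals the number $d_\infty$ appearing in the statement. Suppose $f_a$ selects a string of length $\ell$. Its new colabel is $d_{\ell+1} - 1$, and no other colabel changes. So $f_a v$ is valid if and only if $d_{\ell+1} \ge 1$.

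Since $v$ is valid, $d_\ell \ge 0$, and $d_i \ge 1$ whenever $i > \ell$ is the length of an $a$-string. If $d_\infty \ge 1$, then $d_{\ell+1} \ge 1$ by Lemma~\ref{lemma:convexity}(\ref{cv:2}). Suppose instead that $d_\infty \le 0$, and let $j$ be the largest length of an $a$-string. For $i \ge j$, the $a$-strings contribute a constant to $d_i$ and all other terms are weakly increasing. Hence $d_j \le d_{j+1} \le 0$, which forces $j = \ell$ and $d_{\ell+1} \le 0$.
\end{proof}

\begin{thm}\label{thm:highest}
For every symmetrizable Kac--Moody algebra $\g$ and every dominant integral weight $\lambda$, there is a crystal isomorphism $B(\lambda) \to \RC(\lambda)$ sending $u_\lambda$ to $v_\emptyset$.
\end{thm}

\begin{proof}
Let $\chi = \psi \circ \iota$, with $\iota$ as in Theorem~\ref{thm:iota}. This injection commutes with every $e_a$, so it preserves $\varepsilon_a$, and it satisfies $\lambda + \wt(\chi(u)) = \wt(u)$. Suppose $\chi(u)$ is valid. By Lemma~\ref{lemma:valid}, $f_a \chi(u)$ is valid exactly when $\varphi_a(u) > 0$. This happens exactly when $f_a u \neq 0$, and then $f_a \chi(u) = \chi(f_a u)$. By induction, starting from $\chi(u_\lambda) = v_\emptyset$, every $\chi(u)$ is valid and $\chi$ intertwines $f_a$ with $f_a^\lambda$. The image of $\chi$ is therefore the set generated from $v_\emptyset$ by the $e_a$ and the $f_a^\lambda$, which is $\RC(\lambda)$.
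\end{proof}

\end{document}
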